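\documentclass[aps,prb,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{{\cal L}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cH}{{\cal H}}

\begin{document}


\title{Variational principle for the anomalies
in one-dimensional localization with power-law disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the weak-disorder limit of the cumulant-generating function of the logarithm of the wave function in the one-dimensional Anderson model, for symmetric power-law disorder of any index $0<\alpha<2$ and all energies inside the band. At the wave numbers $\pi p/q$ it is given by the infimum of an explicit Rayleigh quotient. From this we prove that there is an anomaly at every such wave number and in every moment of order $-1<\lambda<\alpha$, $\lambda\neq0$. The anomalies always reduce the modulus of the generating function, and they are ordered by divisibility of $q$. We calculate the exponent and the amplitude of their power-law decay with $q$. The localization length is enhanced at all these energies unless $\alpha=1$. For the Lloyd model we obtain the depth and shape of each dip in the third cumulant, with $c_3/c_1=9-6\ln2$ in the band center.
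\end{abstract}

\maketitle

The statistics of localized wave functions in one dimension is commonly studied in the Anderson model\cite{Anderson}
\begin{equation}
\label{AM}
-\Psi_{n+1}-\Psi_{n-1}+V_n\Psi_n=E\Psi_n,\quad E=-2\cos k,
\end{equation}
with independent site energies $V_n$. For weak disorder of finite variance the conductance $g$ obeys single-parameter scaling.\cite{ATAF} Inside the band, the lattice affects the leading order only at $E=0$. At other rational values of $k/\pi$ anomalies arise in higher orders.\cite{KW,DG} The situation changes for disorder with power-law tails, such as the Cauchy disorder of the Lloyd model,\cite{Lloyd} which also describes the kicked rotator.\cite{FGP} We take $V_n=\delta X_n$, where $X_n$ has an even, bounded density with the tail
\begin{equation}
\label{tail}
P(X)\simeq\frac{C_\alpha}{|X|^{1+\alpha}},\quad
C_\alpha=\frac{\Gamma(1+\alpha)}{\pi}\sin\frac{\pi\alpha}{2},
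\end{equation}
and $0<\alpha<2$. The Lloyd model has $\alpha=1$.

In the Lloyd model the first two cumulants $c_1,c_2$ of the logarithm of the wave function have a smooth weak-disorder limit, with $c_2=2c_1$.\cite{DLA} Titov and Schomerus\cite{TS} expressed $c_3$ as an integral over an infinite sum and found in its plot a dip at each $k=\pi p/q$. They asserted that such anomalies persist for all power laws. Later progress concerned continuum models, which have no commensurability effects. Following Ref.\ \onlinecite{BT}, Texier\cite{Texier} derived the whole generating function at high energy by perturbation theory, and Comtet, Texier, and Tourigny\cite{CTT} found an exact secular equation for Cauchy noise. On the lattice, Schulz-Baldes\cite{SB} treated a low density of bounded impurities. He proved that $c_1$ at $k=\pi p/q$ is governed by an average over $q$ phases, with an anomaly that is exponentially small in $q$. These works leave open the generating function for power-law disorder at rational $k/\pi$, and the general sign and size of its anomalies.

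In this paper we answer these questions for every $\alpha$. We first prove that the weak-disorder limit exists, which also establishes Texier's formula on the lattice away from the resonances. At the resonances we derive the variational principle (\ref{var}). It yields the ordering (\ref{order}) of the anomalies, their size (\ref{largeq}) for large $q$, and their exact value (\ref{residue}) for the highest moments. We then apply it to the Lloyd model.

The quantity that we study is defined through the solution $\Phi_n$ of the initial-value problem for Eq.\ (\ref{AM}). The vector $u_n=((\Phi_n\cos k-\Phi_{n-1})/\sin k,\Phi_n)$ obeys
\begin{equation}
u_{n+1}=R_kN(v_n)u_n,\quad v_n=V_n/\sin k,
\end{equation}
where $R_k$ is the rotation by $k$ and $N(v)(x,y)=(x+vy,y)$ is a shear. Let $M_n$ be the product of $n$ such matrices, so that $g=4/(2+{\rm tr}\,M_n^TM_n)$. For $-1<\lambda<\alpha$ we set
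\begin{equation}
\label{mu}
\mu(\lambda)=\lim_{n\to\infty}\frac1n\ln\la\|M_n\|^\lambda\ra,
\quad c_j=\mu^{(j)}(0).
\end{equation}
The limit exists because the norm is submultiplicative, and it is also the growth rate of $\la g^{-\lambda/2}\ra$. Up to bounded factors, $\|M\|^\lambda$ equals the angular average of $\|Mu\|^\lambda$, and $\la|\Phi_{n+1}|^\lambda\ra$ equals $\la\|u_n\|^\lambda\ra$. Our bounds will hold for each initial vector, so they apply equally to the moments of $|\Phi_n|$ used in Ref.\ \onlinecite{TS}.

The small parameter is $\ep=[\delta/(2\sin k)]^\alpha$. Our first result is that for $\ep\to0$
\begin{equation}
\label{limit}
\frac{\mu(\lambda)}{\ep}\to
\begin{cases}
\Lambda_q(\lambda;\kappa)&\text{if }(k-\pi p/q)/\ep\to\kappa,\\
\Lambda_\infty(\lambda)&\text{if }\ep/\sin mk\to0\text{ for all }m\geq1,
\end{cases}
\end{equation}
together with all derivatives at $\lambda=0$. Here $0<p<q$ are coprime, and $\Lambda_q$ does not depend on $p$ or on details of $P(X)$. The second case includes every fixed irrational $k/\pi$. Any sequence of energies that avoids the band edges has a subsequence of one of the two types. The nonresonant limit is the function of Ref.\ \onlinecite{Texier},
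\begin{equation}
\label{generic}
\Lambda_\infty=\frac{2^\alpha\Gamma(\frac{1+\alpha}{2})}{\pi^{3/2}\Gamma(1+\frac\alpha2)}
\Gamma(\tfrac{2+\alpha+\lambda}{2})\Gamma(\tfrac{\alpha-\lambda}{2})\sin\frac{\pi\lambda}{2}.
\end{equation}

To prove Eq.\ (\ref{limit}) we use the transfer operator\cite{Tutubalin,CTT19} $\cT f(u)=\la f(R_kN(v)u)\ra$ on even functions that are homogeneous of degree $\lambda$. We identify such a function with its values $f(\theta)=\sum_mf_me^{2im\theta}$ at $u=(\cos\theta,\sin\theta)$. Then $\cT^n1=\la\|M_nu\|^\lambda\ra$.

The density of $v$, divided by $\ep$, tends to $\nu(v)=2^\alpha C_\alpha|v|^{-1-\alpha}$ and is bounded by a multiple of $\nu$. Large values of $v$ are controlled by
\begin{equation}
\label{big}
\sup_{\|u\|=1}\int_{|v|>v_0}\!\!\|N(v)u\|^\lambda\nu\,dv
=O(v_0^{\max(\lambda,0)-\alpha})
\end{equation}
for $v_0\geq1$. This is immediate for $\lambda\geq0$. For $\lambda<0$ the factor $\|N(v)u\|^\lambda$ is bounded unless $|y|<\frac12$ and $|x+vy|<\frac14$. In that region $|v|$ is of order $1/|y|$, and since $\lambda>-1$ it contributes $O(|y|^\alpha)=O(v_0^{-\alpha})$. Dominated convergence now gives, uniformly on the circle,
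\begin{subequations}
\label{gen}
\begin{align}
&\la f(N(v)u)\ra=f+\ep\cL f+o(\ep)\|f\|_{C^2},\\
&\cL f=\tfrac12\int[f\circ N(v)+f\circ N(-v)-2f]\,\nu\,dv.
\end{align}
\end{subequations}
In Cartesian coordinates $\cL=-|2y\partial_x|^\alpha$.

Near $k=\pi p/q$ the free rotation visits $q$ directions. As in Ref.\ \onlinecite{SB}, this leads to an average over them,
\begin{equation}
\cA=\frac1q\sum_{j=1}^qR_{\pi j/q}^{-1}\cL R_{\pi j/q}+\kappa\partial_\theta ,
\end{equation}
where rotations act by shifting $\theta$. We consider $\cA$ on functions of period $\pi/q$. It generates the semigroup $U_sf=\la f\circ G_s\ra$, where $G_s$ is the L\'evy process\cite{Liao} on ${\rm SL}(2,\mathbb R)$ composed of the $q$ rotated shears and a uniform rotation. On continuous functions $U_s$ is positive and strongly continuous, and the trigonometric polynomials are a core for $\cA$. Indeed, without the jumps $|v|>1$ all moments of $\|G_s\|$ are finite, so that smooth functions stay smooth and form a core. By Eq.\ (\ref{big}) the omitted jumps are a bounded perturbation.

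We claim that $\cA$ has a continuous eigenfunction $f_+>0$. Its eigenvalue $\Lambda$ defines $\Lambda_q(\lambda;\kappa)$. The substitution $\cot\theta'=\cot\theta+v$ shows that $\cL$ has the jump kernel
\[
2^\alpha C_\alpha\frac{|\sin\theta|^{1+\alpha+\lambda}|\sin\theta'|^{\alpha-1-\lambda}}{|\sin(\theta-\theta')|^{1+\alpha}}.
\]
Every $\theta$ lies at least $\pi/4$ away (modulo $\pi$) from one of the points $\pi j/q$. The kernel of $\cA$ therefore exceeds $c|\theta-\theta'|^{-1-\alpha}$ for $|\theta-\theta'|<\pi/8$. Let $J$ be the convolution with this lower bound, capped at a finite height. It is compact, and by raising the cap we can make the constant $r=J1$ larger than $2C$, where $C=\max|\cA1|$.

The operator $\cA-J$ still has a nonnegative jump kernel. It generates a positive semigroup $U'_s$ of norm at most $e^{(C-r)s}$. Hence $K(z)=(z-\cA+J)^{-1}J$ is compact and positive for $z\geq-C$. Its spectral radius is continuous in $z$ and vanishes for $z\to\infty$. At $z=-C$ it is at least one, because $K(-C)1\geq1$. It thus equals one at some $z=\Lambda$, and the Krein--Rutman theorem gives a nonzero $f_+=K(\Lambda)f_+\geq0$. This means $\cA f_+=\Lambda f_+$. Since $f_+=\int_0^\infty e^{-\Lambda s}U'_sJf_+\,ds$, a zero of $f_+$ is a zero of $Jf_+$. It would spread by $\pi/8$ in both directions, and so over the whole circle. This proves the claim, and with it
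\begin{equation}
\label{growth}
c\,e^{\Lambda s}\leq U_s1\leq c^{-1}e^{\Lambda s}.
\end{equation}

We return to the lattice by means of a perturbed test function. Given $\eta>0$, choose a trigonometric polynomial $f$ of period $\pi/q$ with $|f-f_+|+|\cA f-\Lambda f|<\eta$. Choose another one, $h$, with $|h-\cL f|<\eta$, and put
\begin{equation}
\tilde f=f+\ep\sum_{m\notin q\mathbb Z}\frac{h_me^{2im\theta}}{1-e^{2imk}}.
\end{equation}
The finite sum cancels the nonresonant harmonics of $\cL f$ up to $O(\eta)$, and $\tilde f\to f$ in $C^2$. Equation (\ref{gen}) then gives the pointwise relation
\begin{equation}
\label{CW}
\cT\tilde f=\big[1+\ep\Lambda+\ep\,O(\eta)+o(\ep)\big]\tilde f.
\end{equation}
As $\cT$ preserves inequalities and $\tilde f$ is bounded away from zero, this can be iterated. We obtain $\mu/\ep=\Lambda+O(\eta)+o(1)$, which is the first line of Eq.\ (\ref{limit}).

For the second line we take $f=1$ and sum over all $m\neq0$. The same argument gives $\Lambda_\infty=(\cL1)_0$. Fourier transformation in $\cot\theta$ turns this average into
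\[
\frac{2^{\alpha+2}}{\pi^2}\sin\frac{\pi\lambda}{2}\int_0^\infty\xi^\alpha K^2_{(1+\lambda)/2}(\xi)\,d\xi ,
\]
first for $\lambda<0$ and then by analytic continuation. This Bessel integral\cite{Texier} equals Eq.\ (\ref{generic}).

The convergence of the cumulants follows from a uniform version of Le Page's argument.\cite{BL} The support of $G_1$ generates ${\rm SL}(2,\mathbb R)$. Its Lyapunov exponent is therefore positive, and $\Lambda<0$ at $\lambda=-2\omega$ for small $\omega>0$.\cite{BL} For $\Lambda_\infty$ this sign is explicit. Fix such an $\omega<\alpha/3$. By Eq.\ (\ref{CW}) there is an $s$ such that, for $n=\lceil s/\ep\rceil$ and all small $\ep$,
\[
\sup_{\|u\|=1}\la\|M_nu\|^{-2\omega}\ra\leq\tfrac12,\quad
\la\|M_n\|^{3\omega}\ra\leq{\rm const}.
\]
A matrix $M$ divides the sine of the angle between $u$ and $u'$ by $\|Mu\|\|Mu'\|$. The first bound and the Cauchy--Schwarz inequality thus show that, at $\lambda=0$, $\cT^n$ contracts the $\omega$-H\"older seminorm by a factor $\frac12$. By the second bound, $\cT^n$ is analytic and uniformly bounded on this H\"older space for complex $|\lambda|<\omega$. Its leading eigenvalue $e^{n\mu(\lambda)}$ is then analytic and close to one in a disk that does not depend on $\ep$. Vitali's theorem gives the convergence of all derivatives of $\mu/\ep$, and shows that the limit is analytic at $\lambda=0$.

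We now derive the variational principle for $\Lambda_q(\lambda)\equiv\Lambda_q(\lambda;0)$. The Fourier coefficients of $|\sin\theta|^a$ are $\gamma(a)w_m(a)$, where
\begin{equation}
w_m(a)=\frac{\Gamma(|m|-\frac a2)}{\Gamma(|m|+1+\frac a2)},\quad
\gamma(a)=\frac{\Gamma(\frac{1+a}2)}{\sqrt\pi\,\Gamma(-\frac a2)}.
\end{equation}
We abbreviate $w_m=w_m(\lambda)$ and $W_m=w_m(\lambda-\alpha)$. We also introduce $S(\theta)=|2\sin\theta|^\alpha$, with coefficients $S_m=-C_\alpha w_m(\alpha)\simeq-C_\alpha|m|^{-1-\alpha}$, and the quadratic forms
\begin{equation}
\label{forms}
B(\rho)=\sum_m\frac{w_m}{w_0}|\rho_m|^2,\quad
D(\rho)=\sum_lW_l\,|(S\rho)_l|^2.
\end{equation}
The matrix of $D$ is $D_{mm'}=\sum_lS_{m-l}W_lS_{l-m'}$.

For $\lambda\neq0$ we write $f_m=(w_m/w_0)\rho_m$. Equivalently, $f(u)$ is the integral of $\rho(u')$ against the kernel $|u\wedge u'|^\lambda$, suitably normalized. Since $u\wedge u'=xy'-yx'$ is invariant under ${\rm SL}(2,\mathbb R)$, so is the form
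\[
[f,f']=\sum_m\frac{w_0}{w_m}f_m^*f'_m,\qquad[f,f]=B(\rho).
\]
Let $\cH$ be the Hilbert space with norm squared $\sum|w_0/w_m||f_m|^2$. For $\lambda<0$ all $w_m$ are positive, and the group acts unitarily on $\cH$. This is Bargmann's complementary series.\cite{Bargmann} For $0<\lambda<2$ only $w_0$ is negative, so the form has the signature $(+,-,-,\ldots)$. The group then acts by Lorentz transformations,\cite{DP} which preserve the forward cone of real $f$ with $[f,f]>0$ and $f_0>0$. Such a transformation has norm at most $2[1,1\circ M]\leq2\|M\|^\lambda$.

In both cases the jumps $|v|>1$ are a bounded perturbation in $\cH$. Hence $U_s$ acts on $\cH$ too, with the same core. For $\kappa=0$ it is symmetric with respect to $[\cdot,\cdot]$, because $\nu$ is even.

The Fourier transform of $|x|^a$ is $2^{a+1}\pi\gamma(a)|\xi|^{-1-a}$. For unit vectors this implies
\[
\cL\frac{|u\wedge u'|^\lambda}{\gamma(\lambda)}
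=-S(\theta)S(\theta')\frac{|u\wedge u'|^{\lambda-\alpha}}{\gamma(\lambda-\alpha)}.
\]
Integration against $\rho(\theta)^*\rho(\theta')$ gives
\begin{equation}
\label{Dirichlet}
[f,\cL f]=-D(\rho)/w_0 .
\end{equation}
The integrals converge for $\alpha-1<\lambda<\alpha$, and the identity extends to $\lambda>-1$ by analyticity. In particular $D_{00}=-w_0\Lambda_\infty>0$. For $f$ of period $\pi/q$ and $\kappa=0$, the left-hand side equals $[f,\cA f]$.

The central result of this paper is
\begin{equation}
\label{var}
r_q(\lambda)\equiv\frac{\Lambda_q(\lambda)}{\Lambda_\infty(\lambda)}
=\inf_\rho\frac{D(\rho)}{D_{00}\,B(\rho)},
\end{equation}
where $\rho$ runs over the real trigonometric polynomials of period $\pi/q$ with $B(\rho)>0$. It holds for $-1<\lambda<\alpha$, $\lambda\neq0$. The energy enters only through the period of the trial functions.

For the proof let $F(s)=[f,U_sf]$, so that $F(s+s')=[U_sf,U_{s'}f]$. If $\lambda<0$, the Cauchy--Schwarz inequality makes $\ln F$ convex. Moreover, $F$ is the angular average of $\rho\,U_sf$, which is $O(e^{\Lambda_qs})$ by Eq.\ (\ref{growth}). Hence $F'(0)/F(0)\leq\Lambda_q$.

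If $\lambda>0$, we may assume that $f$ lies in the forward cone, which is convex and therefore preserved by $U_s$. In this cone the Cauchy--Schwarz inequality is reversed, and $\ln F$ is concave. For small $c>0$ the vector $f-c$ is still in the cone, so $F(s)\geq c^2[1,U_s1]\geq c'e^{\Lambda_qs}$. Hence $F'(0)/F(0)\geq\Lambda_q$.

As $w_0$ has the sign of $-\lambda$, both inequalities state that $D/B\geq-w_0\Lambda_q$. To see that this is sharp, let $F_1(s)=[1,U_s1]$. The vector $U_s1$ has the Rayleigh quotient $F_1'(2s)/F_1(2s)$. This is monotone in $s$, and by Eq.\ (\ref{growth}) it tends to $\Lambda_q$. Approximating $U_s1$ by elements of the core completes the proof.

The first consequence is the hierarchy
\begin{equation}
\label{order}
0\leq r_q(\lambda)\leq r_{q'}(\lambda)<1\quad\text{whenever $q$ divides $q'$}.
\end{equation}
The lower bound holds because $\mu(\lambda)$ has the sign of $\lambda$. The middle inequality holds because every trial function for $q'$ is one for $q$. The trial function $1+x\cos2m\theta$ with small $x$ proves the last inequality, provided that $D_{m0}\neq0$ for some positive multiple $m$ of $q'$. For this we show that, as $m\to\infty$,
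\begin{subequations}
\label{Dm0}
\begin{align}
D_{m0}&=S_m\,[b+o(1)],\\
b&=\sum_lW_lS_l=\frac{2^\alpha\Gamma(\frac{1+\lambda}2)\Gamma(\frac{\alpha-\lambda}2)}{\Gamma(1+\frac\lambda2)\Gamma(\frac{1+\lambda-\alpha}2)}.
\end{align}
\end{subequations}
The value of $b$ follows from Parseval's identity for $\lambda>\alpha-1$ and analytic continuation. The sequence $W_lS_l$ is $O(|l|^{-2-\lambda})$, and its second differences are $O(|l|^{-4-\lambda})$. Also, $S_j$ is even and $\sum_jS_j=S(0)=0$. The terms of $D_{m0}$ with $|l-m|\leq m/2$ therefore add up to $O(m^{-2-\lambda-\alpha})=o(S_m)$. Dominated convergence in the other terms gives Eq.\ (\ref{Dm0}).

The constant $b$ vanishes only at $\lambda=\alpha-1$. There $W_l=1$, and $D_{m0}$ is the Fourier coefficient of $|2\sin\theta|^{2\alpha}$. It is nonzero for $\alpha\neq1$, so Eq.\ (\ref{order}) is proved for all $\lambda\neq0$.

Thus each resonance slows down both the growth of the negative moments of $g$ and the decay of its positive moments. In the limit $\lambda\to0$, $r_q$ becomes the ratio of the resonant to the generic inverse localization length $c_1$. The same trial function gives $r_q(0)<1$ for every $q$ if $\alpha\neq1$. The smooth localization length of the Lloyd model is the only exception.

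The second consequence is the size of the anomalies for $q\to\infty$. With $\chi=1+3\alpha-\lambda$ we find
\begin{equation}
\label{largeq}
1-r_q(\lambda)=\left[\frac{2\zeta(\chi)\,C_\alpha^2\,b^2\,\Gamma(1+\alpha)^2}{\Gamma(1+2\alpha)\,D_{00}}+o(1)\right]q^{-\chi}.
\end{equation}
To derive this, write $\rho=\rho_0+\psi$, where $\psi$ has its harmonics in $q\mathbb Z\setminus\{0\}$. Let $2\sigma=\alpha-1-\lambda$ and $\|\psi\|^2=\sum|m|^{2\sigma}|\psi_m|^2$. Then $B(\psi)=O(q^{-\alpha})\|\psi\|^2$. We claim that, uniformly in $\psi$,
\begin{equation}
\label{diag}
D(\psi)\geq[\bar D-o(1)]\|\psi\|^2,\quad
\bar D=\sum_jS_j^2=\frac{\Gamma(1+2\alpha)}{\Gamma(1+\alpha)^2}.
\end{equation}

In Eq.\ (\ref{forms}) only the term $l=0$ can be negative, and by the Cauchy--Schwarz inequality it is $O(q^{-\chi})\|\psi\|^2$. Of the other terms we keep those with $l=m+j$, where $m\in q\mathbb Z\setminus\{0\}$ and $|j|\leq j_0$. For these, $W_l\simeq|m|^{2\sigma}$ and $(S\psi)_l=S_j\psi_m+\sum_{m'\neq m}S_{l-m'}\psi_{m'}$. The last sum has norm $O(q^{-1-\alpha})\|\psi\|$, because the matrix $|n/n'|^\sigma|n-n'|^{-1-\alpha}$, with distinct nonzero integers $n,n'$, is bounded on $\ell^2$. Its part with $\frac12\leq|n/n'|\leq2$ is dominated by a summable convolution, and the rest is Hilbert--Schmidt since $|\sigma|<\alpha+\frac12$. Letting $q\to\infty$ and then $j_0\to\infty$ proves Eq.\ (\ref{diag}).

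For fixed nonzero $n,n'$, the sum defining $D_{nq,n'q}$ equals $|nq|^{2\sigma}[\bar D\delta_{nn'}+o(1)]$. Equation (\ref{diag}) is therefore an asymptotic equality for trial functions with a fixed number of harmonics. Completing the square in $D(\rho)-r_qD_{00}B(\rho)$ now gives matching upper and lower bounds,
\[
(1-r_q)D_{00}=\sum_{m\in q\mathbb Z\setminus\{0\}}\frac{D_{m0}^2}{\bar D|m|^{2\sigma}}+o(q^{-\chi}).
\]
Together with Eq.\ (\ref{Dm0}) this is Eq.\ (\ref{largeq}).

All these estimates are uniform near $\lambda=0$, where $b=2\Gamma(\alpha)\cos(\pi\alpha/2)$ and $D_{00}=2\Gamma(\alpha)$. The inverse localization length is thus reduced from its generic value $\ep\Gamma(\alpha)$ by the fraction
\begin{equation}
\label{c1}
1-r_q(0)\simeq\frac{\zeta(1+3\alpha)\Gamma(\alpha)\Gamma(1+\alpha)^4}{\pi^2\,\Gamma(1+2\alpha)}\,
\frac{\sin^2\pi\alpha}{q^{1+3\alpha}}.
\end{equation}
This power law contrasts with the exponential decay for bounded impurities.\cite{SB}

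The third consequence concerns the highest moments, and is exact for every $q$:
\begin{equation}
\label{residue}
Z_q\equiv\lim_{\lambda\uparrow\alpha}(\alpha-\lambda)\Lambda_q(\lambda)
=\frac{2C_\alpha}{q}\sum_{j=1}^q\Big|2\sin\frac{\pi j}{q}\Big|^\alpha .
\end{equation}
In this limit $W_0\simeq2/(\alpha-\lambda)$ diverges, while the other $W_l$ stay positive and bounded. Let $\tau_m=w_0S_m/(w_mS_0)$ for $m\in q\mathbb Z$. The reversed Cauchy--Schwarz inequality gives
\[
D(\rho)\geq W_0S_0^2B(\tau,\rho)^2\geq W_0S_0^2B(\tau)B(\rho),
\]
and $B(\tau)\to\sum_{m\in q\mathbb Z}S_m/S_0$ by dominated convergence. The trial functions with $\rho_m=1$ for $m\in q\mathbb Z$, $|m|\leq m_0$, attain this bound when $\lambda\to\alpha$ and then $m_0\to\infty$. Since $-1/w_0\to C_\alpha/S_0$, we obtain $Z_q=2C_\alpha\sum_{m\in q\mathbb Z}S_m$, which is Eq.\ (\ref{residue}).

For $m\neq0$ the $S_m$ are negative and decrease in modulus with $|m|$. Hence $Z_q$ increases strictly with $q$, and no two denominators have the same statistics. The Legendre transform of $\Lambda_q$ behaves as $\alpha y-2\sqrt{Z_qy}+o(\sqrt y)$ for $y\to\infty$. If it is read as the rate function of $y=-\ln g/(2\ep n)$, the first term is the known\cite{Texier,CTT} tail $g^{\alpha/2-1}$ of the conductance distribution. The second term is an unbounded correction that depends on $q$.

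\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{c|ccccc}
$q$&2&3&4&5&$\infty$\\ \hline
$c_3/c_1$&4.841&4.912&4.927&4.931&4.935\\
$Z_q/Z_\infty$&0.785&0.907&0.948&0.967&1\\
\end{tabular}
\end{ruledtabular}
\caption{Weak-disorder anomalies of the Lloyd model at $k=\pi p/q$. The third cumulant is evaluated from Eq.\ (\ref{c3}). The ratio of the residues (\ref{residue}) is $(\pi/2q)\cot(\pi/2q)$.}
\label{tab}
\end{table}

For the Lloyd model the matrix $D$ can be summed explicitly. Here $S_m=-1/[\pi(m^2-\frac14)]$, and Dougall's bilateral sum\cite{Dougall} gives, for $0<\lambda<1$,
\[
\sum_l\frac{W_l}{l-m\mp\frac12}=-\pi\Big(m\mp\frac\lambda2\Big)w_m\tan\frac{\pi\lambda}2 .
\]
Partial fractions then yield, for $d=m-m'$ with $|d|\geq2$,
\begin{equation}
\label{Lloyd}
D_{mm'}=\tan\frac{\pi\lambda}2\,
\frac{w_m(2m+\lambda d)-w_{m'}(2m'-\lambda d)}{\pi d(d^2-1)}.
\end{equation}
This extends to $|\lambda|<1$ by analyticity. For small $\lambda$ we have $w_0\simeq-2/\lambda$ and $D_{m0}\simeq-\lambda/[|m|(|m|+1)]$.

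To obtain the shape of the dips we restore $\kappa$, which here equals $(E+2\cos\frac{\pi p}{q})/\delta$ in the limit, and take $\lambda<0$ small. By Eq.\ (\ref{Dirichlet}), the resolvent equation $(z-\cA)f=1$ reads
\begin{equation}
\label{res}
\sum_{m'}D_{mm'}\rho_{m'}+(z-2i\kappa m)w_m\rho_m=w_0\delta_{m0},
\end{equation}
with $m,m'\in q\mathbb Z$. Let $Q(z)$ be the block of this system with $m,m'\neq0$. In operator norm,
\[
|mm'|^{\lambda/2}Q_{mm'}=2(1-i\kappa\,{\rm sgn}\,m)\delta_{mm'}+O(|\lambda|+|z|).
\]
Indeed, by Eq.\ (\ref{Lloyd}) the off-diagonal entries are $O(|\lambda||d|^{-2+|\lambda|/2})$. On the diagonal, $|m|^{1+\lambda}w_m=1+O(\lambda)$ and $\ln(|m|^\lambda W_{m+j})=O(|\lambda|\ln(2+|j|))$ uniformly in $m$, while $\sum_jS_j^2=2$.

Thus $Q(z)$ is invertible in a fixed disk around $z=0$, and elimination gives
\begin{align*}
\rho_0&=[z-\Lambda_\infty-\Sigma(z)]^{-1},\\
\Sigma(z)&=\frac1{w_0}\sum_{m,m'\neq0}D_{0m}[Q(z)^{-1}]_{mm'}D_{m'0}.
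\end{align*}
For $z>0$ this solution is the true resolvent, because it lies in $\cH$ and the trigonometric polynomials are also a core for the adjoint of $\cA$ (which has $\kappa\to-\kappa$). So $\rho_0(z)$ is the Laplace transform of $[1,U_s1]$. By Eq.\ (\ref{growth}) this transform is analytic for $z>\Lambda_q$ and diverges at $z=\Lambda_q$. It follows that $\Lambda_q=\Lambda_\infty+\Sigma(\Lambda_q)$, and therefore
\[
\Lambda_q=\Lambda_\infty-\frac{\lambda^3}{2(1+\kappa^2)}\sum_{m=q,2q,\ldots}\frac1{m^2(m+1)^2}+o(\lambda^3).
\]

With $\Lambda_\infty=(2/\pi)(1+\lambda)\tan(\pi\lambda/2)$, we recover $c_1/\ep\to1$ and $c_2/c_1\to2$ at all energies, and we find
\begin{equation}
\label{c3}
\frac{c_3}{c_1}\to\frac{\pi^2}{2}-\frac{3}{1+\kappa^2}\sum_{m=q,2q,\ldots}\frac1{m^2(m+1)^2}.
\end{equation}
Each dip is a Lorentzian of half-width $\delta$ in energy, and its depth falls off as $\pi^4/(30q^4)$. In the band center the sum equals $\pi^2/6-3+2\ln2$, so that
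\begin{equation}
c_3/c_1\to9-6\ln2 .
\end{equation}
This is $1.9\%$ below the background $\pi^2/2$. Reference \onlinecite{TS} reports a dip of about $3\%$, which matches the distance of this value from the background $5$ quoted there. Table \ref{tab} shows that the anomalies of the highest moments are much larger, reaching $21\%$ in the band center.

In conclusion, for symmetric power-law disorder the weak-disorder statistics at all resonant energies follows from one pair of quadratic forms, restricted to functions of period $\pi/q$. This proves the hierarchy of anomalies proposed in Ref.\ \onlinecite{TS} for every $0<\alpha<2$, and fixes its sign, its ordering, and its decay with $q$. The continuum formula (\ref{generic}) holds at every irrational $k/\pi$ and fails at every rational one. We have not found a closed form of $\Lambda_q(\lambda)$ for general $\lambda$. For asymmetric tails the generator is no longer symmetric, and the ordering of the anomalies remains open.

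\end{document}
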